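\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}

\title{A Short Proof that Idealized\\ Temperature Accelerated Dynamics Is Exact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aristoff and Leli\`evre proved in~\cite{AL} that an idealized form of temperature
accelerated dynamics (TAD) generates metastable dynamics with exactly the right
law. We prove their theorem by computing the density of the output of the
algorithm directly, which amounts to summing one exponential series. We also
give a short proof of their one-dimensional estimate for the extrapolation
factors, and correct its remainder.
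\end{abstract}

\section{Introduction}

Let $V:\mathbb R^d\to\mathbb R$ be a smooth potential, $W_t$ a Brownian motion
in $\mathbb R^d$, and $X_t$ the {\em overdamped Langevin dynamics} at inverse
temperature $\beta$:
\begin{equation}\label{sde}
dX_t=-\nabla V(X_t)\,dt+\sqrt{2\beta^{-1}}\,dW_t .
\end{equation}
When $\beta$ is large, $X_t$ seldom passes from one basin of attraction of $V$
to another, and direct simulation of these passages is slow. Temperature
accelerated dynamics (TAD), due to S\o rensen and Voter~\cite{SV}, observes
repeated exits from the current basin at a higher temperature. It multiplies the
time of each exit by a factor depending on where the exit occurred, and keeps
the exit whose rescaled time is smallest.

Aristoff and Leli\`evre~\cite{AL} introduced {\em idealized TAD}, in which local
equilibrium means the quasistationary distribution and the factors are ratios of
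true exit rates. Their main theorem \cite[Theorem~3.6]{AL} says that this
algorithm is exact, in any dimension and at any pair of temperatures. (We use
the numbering of the arXiv version of~\cite{AL}.) Most of their proof goes into
showing that the first exit times through the $k$ pieces of the boundary are
independent and exponential. For this they compute the marginal and joint moment
generating functions, and sum over the $k!$ orders in which the pieces can
appear by means of an identity on the symmetric group. A lemma on competing
exponential variables then identifies the output. The
reviews~\cite{Lelievre,LLNreview} also explain TAD through competing exponential
variables.

Another route is offered by the theory of Poisson processes, where the
independence is an instance of the colouring theorem~\cite{Kingman}. The closest
work we know along these lines is Maddison's treatment of {\em exponential
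races} in Monte Carlo sampling: Theorem~7 and Lemma~9 of~\cite{Maddison}
together give the law of the smallest rescaled time and of its location. That
argument constructs a Poisson process in space and time, identifies its ordered
points by an induction based on competing exponential variables, and applies the
mapping theorem.

In this article we show that these intermediate results can all be left out. We
never determine the law of the first exit time through a given piece, we prove
no independence statement about these times, and we use no theorem on point
processes. The density of the exits seen before a fixed time is a symmetric
product, and the density of the output can be read from it; see~\eqref{key}
below. Symmetrizing such a product and singling out one point is a classical
device, familiar from the proof of the Mecke equation \cite[Chapter~4]{LP}. Our
contribution is to notice that one use of it proves the exactness of the exit
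step.

A second result \cite[Theorem~4.1]{AL} compares the ideal factors, in one
dimension, with the Arrhenius factors used in practice. Its proof relies on
large deviations, a Feynman--Kac formula and a comparison with reflected
Brownian motion. We give an argument which needs none of these. It confirms the
limit found in~\cite{AL}, but shows that the rate stated there holds only when
$V'''$ vanishes at the saddle point. Otherwise the relative error has order
$\beta^{-1/2}$, not $\beta^{-1}$. Remainders of order $\beta^{-1/2}$ already
appear in the multidimensional results of~\cite{LN,LLN}, obtained by
semiclassical analysis.

Section~\ref{sec:tad} describes the algorithm and Section~\ref{sec:exact} proves
that it is exact. Section~\ref{sec:theta}, on which that proof does not depend,
treats the one-dimensional estimate. As in~\cite{AL}, a superscript $hi$ or $lo$
marks an object taken at $\beta=\beta^{hi}$ or $\beta=\beta^{lo}$.

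\section{Idealized TAD}\label{sec:tad}

Let $S:\mathbb R^d\to\mathbb N$ assign to each point the label of its basin. The
algorithm produces a path $\hat S(t)_{t\ge0}$, meant to imitate the
{\em metastable dynamics} $S(X_t^{lo})_{t\ge0}$.

\subsection{Notation and the quasistationary exit law}

Each basin $D$ is taken to be a bounded domain with $C^2$ boundary. Let
$\lambda>0$ and $u>0$ be the principal eigenvalue and eigenfunction of the
problem
\begin{equation}\label{eig}
\beta^{-1}\Delta u-\nabla V\cdot\nabla u=-\lambda u\ \text{ in }D,
\qquad u=0\ \text{ on }\partial D,
\end{equation}
normalized by $\int_D ue^{-\beta V}=1$. The probability measure
$d\nu=ue^{-\beta V}dx$ is the {\em quasistationary distribution} (QSD) in $D$.
Like~\cite{AL}, we start from the following result of Le Bris, Leli\`evre,
Luskin and Perez~\cite{LBLLP}.

\begin{theorem}\label{thm:qsd}
Suppose $X_t$ solves~\eqref{sde} with $X_0\sim\nu$, and let $\tau$ be its first
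exit time from $D$. Then
\begin{equation}\label{exitlaw}
\PP(\tau\in dt,\ X_\tau\in dy)=\lambda e^{-\lambda t}\,dt\,\rho(dy),
\end{equation}
where $\rho$ is the probability measure on $\partial D$ with surface density
$-(\beta\lambda)^{-1}e^{-\beta V}\partial_nu$, and $\partial_n$ is the outward
normal derivative.
\end{theorem}

Section~\ref{sec:exact} uses only the product form of~\eqref{exitlaw}, whose
reason is brief. The semigroup of the process killed on $\partial D$ is
symmetric in $L^2(e^{-\beta V}dx)$ and multiplies $u$ by $e^{-\lambda t}$. Hence
$\PP(X_t\in\cdot\,,\ \tau>t)=e^{-\lambda t}\nu$, and the Markov property gives
$\PP(\tau>t,\ X_\tau\in A)=e^{-\lambda t}\,\PP(X_\tau\in A)$.

The boundary is partitioned into measurable pieces
$\partial D_1,\dots,\partial D_k$. Define the {\em exit rates} and the
{\em extrapolation factors} by
\begin{equation}\label{rates}
\kappa_i=\lambda\,\rho(\partial D_i),\qquad
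\Theta_i=\frac{\kappa_i^{hi}}{\kappa_i^{lo}},
\qquad\text{so that}\quad\sum_{i=1}^k\kappa_i=\lambda .
\end{equation}
The rates are understood to be positive, as the definition of $\Theta_i$
requires.

\subsection{The algorithm}

For each basin, fix a time $T_{corr}>0$ and a constant $C$ with
$0<C\le\min_i\Theta_i$. The following is \cite[Algorithm~3.5]{AL} in condensed
form; its stopping rule goes back to~\cite{MV}.

\begin{algorithm}[Idealized TAD]\label{alg}
Start from $X_0^{lo}$ with the clock $T_{tad}$ at zero, and alternate the two
steps below, using fresh randomness for every run and every sample.

\medskip\noindent{\bf Decorrelation step:}
Run~\eqref{sde} at $\beta^{lo}$ from $X^{lo}_{T_{tad}}$ until this run has spent
an uninterrupted time $T_{corr}$ in some basin $D$. Record
$\hat S(t)=S(X_t^{lo})$ along the way, and move $T_{tad}$ to the end of the run.

\medskip\noindent{\bf Exit step:} Put $T_{sim}=0$ and $T_{min}^{lo}=\infty$.
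\begin{enumerate}
\item Run~\eqref{sde} at $\beta^{hi}$ from a sample of $\nu^{hi}$ until it
leaves $D$, say through $\partial D_i$. Add the duration of the run to
$T_{sim}$.
\item If this is the first exit through $\partial D_i$ in the present step, and
$\Theta_iT_{sim}<T_{min}^{lo}$, put $T_{min}^{lo}=\Theta_iT_{sim}$ and
$I_{min}^{lo}=i$.
\item Put $T_{stop}=T_{min}^{lo}/C$. If $T_{sim}\le T_{stop}$, return to 1.
\item Draw $Y$ from $\rho^{lo}$ conditioned on $\partial D_{I_{min}^{lo}}$.
Record $\hat S=S(D)$ on $[T_{tad},T_{tad}+T_{min}^{lo})$, add $T_{min}^{lo}$ to
$T_{tad}$, and put $X^{lo}_{T_{tad}}=Y$.
\end{enumerate}
\end{algorithm}

Two points in this description call for comment.

\begin{itemize}
\item {\bf The clock.} In~\cite{AL} the decorrelation step is written as a loop
which restarts at every boundary crossing. We express it by one stopping time,
because a diffusion started on a boundary crosses it infinitely often. As
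in~\cite{AL}, the dynamics and the algorithm are understood to be defined for
all $t\ge0$. In particular the steps do not accumulate in finite time, which is
automatic if the times $T_{corr}$ are bounded away from zero.

\item {\bf Local equilibrium.} By the {\em history} at a given time we mean that
time together with the path of labels stopped at that time. The hypothesis of
the main theorem is:
\begin{itemize}
\item[(A1)] Given the history at the end of a decorrelation step, the position
$X^{lo}_{T_{tad}}$ has law $\nu^{lo}$, the QSD of the current basin.
\end{itemize}
This is assumption (A1) of~\cite{AL}. Since the basin and the clock are random,
it concerns a conditional law, and we have written out the conditioning.
\end{itemize}

\section{Exactness of idealized TAD}\label{sec:exact}

Here is the main theorem of~\cite{AL}.

\begin{theorem}\label{thm:main}
Assume {\rm(A1)}. If Algorithm~\ref{alg} and a solution $X_t^{lo}$
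of~\eqref{sde} at $\beta^{lo}$ have the same initial condition, then
$\hat S(t)_{t\ge0}$ and $S(X_t^{lo})_{t\ge0}$ have the same law.
\end{theorem}

We deduce it from the fact that a single exit step reproduces the
law~\eqref{exitlaw} at low temperature.

\begin{theorem}\label{thm:exit}
The output of the exit step in a basin $D$ satisfies
\begin{equation}\label{output}
\PP(T_{min}^{lo}\in dt,\ I_{min}^{lo}=i)=\kappa_i^{lo}e^{-\lambda^{lo}t}\,dt,
\qquad t>0,\quad 1\le i\le k.
\end{equation}
Consequently $(T_{min}^{lo},Y)$ has law
$\lambda^{lo}e^{-\lambda^{lo}t}\,dt\,\rho^{lo}(dy)$.
\end{theorem}

Imagine that the high temperature runs continue forever. Let $s_m$ be the value
of $T_{sim}$ at the $m$th exit, with $s_0=0$, and let $i_m$ be the index of the
piece it hits. By Theorem~\ref{thm:qsd}, the pairs $(s_m-s_{m-1},i_m)$ are
independent, each with density $\kappa_i^{hi}e^{-\lambda^{hi}s}$ at $(s,i)$.
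Almost surely, $s_m\to\infty$ and the rescaled times $\Theta_{i_m}s_m$ are
distinct. As in~\cite{AL}, we first dispose of the stopping rule.

\begin{lemma}\label{lem:stop}
The exit step terminates, and $(T_{min}^{lo},I_{min}^{lo})$ is the pair
$(\Theta_{i_m}s_m,i_m)$ whose first entry is smallest over all $m\ge1$.
\end{lemma}

\begin{proof}
After the first exit $T_{stop}$ is finite and never increases, so the loop ends.
A repeated exit through a piece has a larger rescaled time than the first exit
through that piece. An exit after the end of the loop has
$\Theta_{i_m}s_m\ge Cs_m>CT_{stop}=T_{min}^{lo}$. So no exit ignored by the
algorithm can be the minimizer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exit}]
Fix $H>0$. We compute the density of the output at $(t,i)$ for $0<t<CH$. Exits
after time $H$ have rescaled times above $CH$, so they can be disregarded.

The density for having exactly $n$ exits in $(0,H]$, at times $s_1<\dots<s_n$
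and with indices $i_1,\dots,i_n$, is
\begin{equation}\label{product}
\Big(\prod_{m=1}^n\kappa_{i_m}^{hi}e^{-\lambda^{hi}(s_m-s_{m-1})}\Big)
e^{-\lambda^{hi}(H-s_n)}
=e^{-\lambda^{hi}H}\prod_{m=1}^n\kappa_{i_m}^{hi}.
\end{equation}
Neither the right-hand side nor the minimizing pair of Lemma~\ref{lem:stop}
depends on the order in which the pairs $(s_m,i_m)$ are listed. We may therefore
let each pair range freely over $(0,H]\times\{1,\dots,k\}$, provided we divide
by $n!$.

The output is $(t,i)$ when one of the $n$ pairs equals $(t/\Theta_i,i)$ and
every other pair $(s,j)$ has $s>t/\Theta_j$. By~\eqref{rates}, the selected pair
contributes the factor $\kappa_i^{hi}\,dt/\Theta_i=\kappa_i^{lo}\,dt$. Since
$t/\Theta_j<H$, each of the other $n-1$ pairs contributes
\[
\sum_{j=1}^k\kappa_j^{hi}\Big(H-\frac t{\Theta_j}\Big)
=\lambda^{hi}H-\lambda^{lo}t .
\]
Summing over the $n$ choices of the selected pair, and then over $n$,
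\begin{equation}\label{key}
\begin{split}
\PP(T_{min}^{lo}\in dt,\ I_{min}^{lo}=i)
&=e^{-\lambda^{hi}H}\sum_{n\ge1}\frac n{n!}
\big(\lambda^{hi}H-\lambda^{lo}t\big)^{n-1}\kappa_i^{lo}\,dt\\
&=\kappa_i^{lo}e^{-\lambda^{lo}t}\,dt .
\end{split}
\end{equation}
As $H$ is arbitrary, this is~\eqref{output}. For the last assertion, multiply
by the conditional law $\rho^{lo}(dy\mid\partial D_i)$ of $Y$, use
$\kappa_i^{lo}=\lambda^{lo}\rho^{lo}(\partial D_i)$, and sum over $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Cut the true trajectory into steps as well: a decorrelation step ends by the
rule of Algorithm~\ref{alg}, and the exit step after it ends when $X_t^{lo}$
leaves the current basin. We show by induction that at the end of each step the
pair (history, position) has the same law for the true dynamics as for the
algorithm. At time zero this is assumed.

A decorrelation step preserves the equality. Indeed, by the strong Markov
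property, both processes run~\eqref{sde} from their current position, and they
stop by the same rule. (If the step never ends, the history is the whole path of
labels and no further step is needed.) In particular, (A1) holds for the true
dynamics at the end of this step.

Given the history at that time, the duration and endpoint of the next exit step
have law $\lambda^{lo}e^{-\lambda^{lo}t}\,dt\,\rho^{lo}(dy)$ for both processes.
For the true dynamics this follows from (A1), the strong Markov property and
Theorem~\ref{thm:qsd}; for the algorithm it is Theorem~\ref{thm:exit}. Both
labels equal $S(D)$ until the step ends, so the exit step preserves the equality
too. Since the steps exhaust $[0,\infty)$, the theorem follows.
\end{proof}

\begin{remark}\label{rem:factors}
If the $\Theta_i$ are replaced by arbitrary factors $\theta_i\ge C$, the same
computation gives~\eqref{output} with $\kappa_i^{lo}$ replaced by
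$\kappa_i^{lo}\Theta_i/\theta_i$, and $\lambda^{lo}$ by the sum of these rates.
Thus $\Theta_i/\theta_i$ is exactly the factor by which the $i$th simulated rate
is wrong. The next section estimates it for the Arrhenius choice of $\theta_i$.
\end{remark}

\section{The factors $\Theta_i$ at low temperature in one dimension}\label{sec:theta}

\subsection{Statement of the result}

We work in the setting of \cite[Section~4]{AL}:
\begin{itemize}
\item[(B1)] $D=(0,b)$, with $x_1=0$, $x_2=b$ and $\partial D_i=\{x_i\}$.
\item[(B2)] The critical points of $V$ in $[0,b]$ are $x_1$, $x_2$ and one point
$x_0\in D$. They satisfy $V''(x_0)>0$, $V''(x_1)<0$ and $V''(x_2)<0$.
\end{itemize}
For $i=1,2$, write
\[
E_i=V(x_i)-V(x_0),\qquad
\gamma_i=(-1)^i\sqrt{\frac2\pi}\;\frac{V'''(x_i)}{3\,|V''(x_i)|^{3/2}} .
\]

\begin{theorem}\label{thm:theta}
Assume {\rm(B1)--(B2)}, and let $\beta^{hi},\beta^{lo}\to\infty$ with
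$\beta^{lo}/\beta^{hi}=r$ fixed. Then for $i=1,2$,
\begin{equation}\label{theta}
\Theta_i=e^{-(\beta^{hi}-\beta^{lo})E_i}
\left(1+\gamma_i\Big(\frac1{\sqrt{\beta^{hi}}}-\frac1{\sqrt{\beta^{lo}}}\Big)
+O\Big(\Big|\frac1{\beta^{hi}}-\frac1{\beta^{lo}}\Big|\Big)\right).
\end{equation}
\end{theorem}

\begin{remark}
Theorem~4.1 of~\cite{AL} is~\eqref{theta} without the term in $\gamma_i$. For
$r\ne1$ it therefore holds if and only if $V'''(x_i)=0$. For example,
$V(x)=-x^2(2-x)^2/4$ on $(0,2)$ meets all its hypotheses and has
$\gamma_1=-1/\sqrt\pi$. The term is lost in the Laplace expansion of
$\int_0^{x_0}e^{\beta V}$: the maximum lies at an endpoint, so the cubic term of
$V$ does not integrate to zero. The conclusion of~\cite{AL} that the Arrhenius
factors are asymptotically correct is unaffected.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:theta}}

Set
\[
Z=\int_0^be^{-\beta V},\qquad R_1=\int_0^{x_0}e^{\beta V},\qquad
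R_2=\int_{x_0}^be^{\beta V},\qquad\varepsilon=\beta\lambda b^2 .
\]
The quantity $1/(\beta R_iZ)$ is Kramers' flux-over-population approximation of
the rate $\kappa_i$; see~\cite{Kramers,HTB}. To bound its error we integrate the
eigenvalue equation and use the monotonicity of $V$, as is done in
\cite[Lemma~4.4]{AL}. With our normalization the integral which appears is a
probability, so no preliminary bound on $u$ is required.

\begin{lemma}\label{lem:flux}
If $\varepsilon<1$, then for $i=1,2$,
\begin{equation}\label{flux}
1-\varepsilon\le\beta\kappa_iR_iZ\le\frac{1+\varepsilon}{1-\varepsilon}.
\end{equation}
Moreover, $\varepsilon=O(e^{-c\beta})$ as $\beta\to\infty$, for some $c>0$.
\end{lemma}

\begin{proof}
By reflection it is enough to treat $i=1$. Equation~\eqref{eig} reads
$(e^{-\beta V}u')'=-\beta\lambda ue^{-\beta V}$, and Theorem~\ref{thm:qsd} gives
$e^{-\beta V(0)}u'(0)=\beta\kappa_1$. Hence
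\begin{equation}\label{uprime}
u'=\beta e^{\beta V}(\kappa_1-\lambda F),\qquad
F(x)=\int_0^xue^{-\beta V}\in[0,1].
\end{equation}
Since $0\le\kappa_1\le\lambda$, we have $|u'|\le\beta\lambda e^{\beta V}$. As
$V\le V(x)$ between $x_0$ and $x$, it follows that
$|u(x)-u(x_0)|\le\beta\lambda b\,e^{\beta V(x)}$. Multiplying by
$e^{-\beta V(x)}$ and integrating over $D$,
\begin{equation}\label{mass}
|1-u(x_0)Z|\le\varepsilon .
\end{equation}
Next let $M=\beta\kappa_1R_1$. On $[0,x_0]$, \eqref{uprime} and $u(0)=0$ give
$u\le M$. Since $V$ decreases on this interval, $e^{\beta V}F\le bM$ there.
Integrating~\eqref{uprime} over $[0,x_0]$ now yields
\[
(1-\varepsilon)M\le u(x_0)\le M,
\]
which together with~\eqref{mass} proves~\eqref{flux}.

Finally, fix $\varphi\in C_c^\infty(D)$ equal to $1$ near $x_0$. For some $c>0$
we have $V\ge V(x_0)+2c$ on the support of $\varphi'$, while $\varphi=1$ and
$V\le V(x_0)+c$ on some interval around $x_0$. By the Rayleigh principle,
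\[
\beta\lambda\le
\frac{\int_D(\varphi')^2e^{-\beta V}}{\int_D\varphi^2e^{-\beta V}}
=O(e^{-c\beta}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:theta}]
It remains to expand $R_i$ and $Z$. Let $U$ be smooth on $[0,\ell]$ and positive
on $(0,\ell]$, with $U(0)=U'(0)=0$ and $w=U''(0)>0$. Choose $a>0$ such that both
$U(t)$ and $wt^2/2$ are at least $at^2$ on $[0,\ell]$. Taylor's formula gives,
uniformly on this interval,
\[
e^{-\beta U(t)}=e^{-\beta wt^2/2}\Big(1-\frac{\beta U'''(0)t^3}6\Big)
+O\big((\beta t^4+\beta^2t^6)e^{-a\beta t^2}\big),
\]
and so
\begin{equation}\label{laplace}
\int_0^\ell e^{-\beta U}
=\sqrt{\frac\pi{2\beta w}}-\frac{U'''(0)}{3\beta w^2}+O(\beta^{-3/2}).
\end{equation}
Taking $U(t)=V(0)-V(t)$ for $i=1$, and $U(t)=V(b)-V(b-t)$ for $i=2$, we get
\[
R_i=e^{\beta V(x_i)}\sqrt{\frac\pi{2\beta|V''(x_i)|}}
\Big(1-\frac{\gamma_i}{\sqrt\beta}+O(\beta^{-1})\Big).
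\]
For $Z$ we add the two cases $U(t)=V(x_0\pm t)-V(x_0)$. Their cubic terms
cancel, leaving
\[
Z=e^{-\beta V(x_0)}\sqrt{\frac{2\pi}{\beta V''(x_0)}}\,\big(1+O(\beta^{-1})\big).
\]
Lemma~\ref{lem:flux} then gives
\begin{equation}\label{EK}
\kappa_i=\frac{\sqrt{V''(x_0)\,|V''(x_i)|}}\pi\;e^{-\beta E_i}
\Big(1+\frac{\gamma_i}{\sqrt\beta}+O(\beta^{-1})\Big).
\end{equation}
Divide~\eqref{EK} at $\beta^{hi}$ by~\eqref{EK} at $\beta^{lo}$. If $r\ne1$,
both $1/\beta^{hi}$ and $1/\beta^{lo}$ are constant multiples of
$|1/\beta^{hi}-1/\beta^{lo}|$, and~\eqref{theta} follows. If $r=1$, then
$\Theta_i=1$ and~\eqref{theta} is trivial.
\end{proof}

\section{Conclusion}

The exit step of idealized TAD is exact because the density~\eqref{product} is
symmetric and the rescaling $t=\Theta_is$ turns $\kappa_i^{hi}\,ds$ into
$\kappa_i^{lo}\,dt$. The dynamics enters the proof only through the strong
Markov property and the product form of~\eqref{exitlaw}. Under (A1), the proof
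therefore applies to any other dynamics, and to less regular basins, for which
these two properties hold.

In one dimension, using the Arrhenius factors in place of the $\Theta_i$ changes
each simulated rate by a relative amount $O((\beta^{hi})^{-1/2})$ when the ratio
of the temperatures is fixed. For distinct temperatures this order is attained
unless $V'''$ vanishes at the saddle point. That argument depends on the
integrated equation~\eqref{uprime}; for exit rates in higher dimensions we refer
to~\cite{LLN}.

\begin{thebibliography}{99}

\bibitem{AL} {\sc D. Aristoff and T. Leli\`evre},
{\em Mathematical analysis of temperature accelerated dynamics},
Multiscale Model. Simul., 12 (2014), pp.~290--317; arXiv:1305.6569.

\bibitem{HTB} {\sc P. H\"anggi, P. Talkner, and M. Borkovec},
{\em Reaction-rate theory: fifty years after Kramers},
Rev. Mod. Phys., 62 (1990), pp.~251--341.

\bibitem{Kingman} {\sc J.F.C. Kingman}, {\em Poisson Processes},
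Oxford University Press, 1993.

\bibitem{Kramers} {\sc H.A. Kramers},
{\em Brownian motion in a field of force and the diffusion model of chemical
reactions}, Physica, 7 (1940), pp.~284--304.

\bibitem{LP} {\sc G. Last and M. Penrose},
{\em Lectures on the Poisson Process}, Cambridge University Press, 2017.

\bibitem{LBLLP} {\sc C. Le Bris, T. Leli\`evre, M. Luskin, and D. Perez},
{\em A mathematical formalization of the parallel replica dynamics},
Monte Carlo Methods Appl., 18 (2012), pp.~119--146.

\bibitem{Lelievre} {\sc T. Leli\`evre},
{\em Accelerated dynamics: mathematical foundations and algorithmic
improvements}, arXiv:1501.01034.

\bibitem{LLNreview} {\sc T. Leli\`evre, D. Le Peutrec, and B. Nectoux},
{\em Exit event from a metastable state and Eyring--Kramers law for the
overdamped Langevin dynamics}, arXiv:1811.06786.

\bibitem{LLN} {\sc T. Leli\`evre, D. Le Peutrec, and B. Nectoux},
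{\em Eyring--Kramers exit rates for the overdamped Langevin dynamics: the case
with saddle points on the boundary}, arXiv:2207.09284.

\bibitem{LN} {\sc D. Le Peutrec and B. Nectoux},
{\em Small eigenvalues of the Witten Laplacian with Dirichlet boundary
conditions: the case with critical points on the boundary}, arXiv:1907.07517.

\bibitem{Maddison} {\sc C.J. Maddison},
{\em A Poisson process model for Monte Carlo}, arXiv:1602.05986.

\bibitem{MV} {\sc F. Montalenti and A.F. Voter},
{\em Exploiting past visits or minimum-barrier knowledge to gain further boost
in the temperature-accelerated dynamics method},
J. Chem. Phys., 116 (2002), pp.~4819--4828.

\bibitem{SV} {\sc M.R. S\o rensen and A.F. Voter},
{\em Temperature-accelerated dynamics for simulation of infrequent events},
J. Chem. Phys., 112 (2000), pp.~9599--9606.

\end{thebibliography}
\end{document}
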